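\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction rule}

\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{%
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3}}\end{center}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}

\title{Tight Kernel Bounds and a Faster FPT Algorithm for\\
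Rejection-Proof Set Packing and Kidney Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rejection-proof kidney exchange, the vertices of a directed graph are divided among agents. The task is to cover at least $k$ vertices by disjoint cycles of length at most $d$, so that no agent can cover more of its own vertices by trading some of these cycles for internal ones. For the set packing generalization of this problem, Jansen, Lamme, and Verhaegh gave a kernel with $\Oh(k^{d^2+d})$ sets and an FPT algorithm whose running time is $k^{\Oh(d^3k)}$ plus a polynomial.

We improve both results. For every $d\ge3$, the optimal kernel exponent is $d^2-d+1$: we give a kernel with $\Oh(k^{d^2-d+1})$ sets and rule out compressions to $\Oh(k^{d^2-d+1-\varepsilon})$ bits unless \collapse. For kidney exchange itself the exponent is only linear in $d$. It lies between $2d$ and $3d-2$, and it equals $6$ for $d=3$, where the previous bound was $12$. We also solve both problems in $k^{2dk}\cdot2^{\Oh(dk)}$ time, up to a polynomial factor whose degree does not depend on $d$. A reduction shows that an exponent sublinear in $d$ would solve $N\times N$ \textsc{Clique} in $N^{\varepsilon N}$ time for every $\varepsilon>0$. Our kernels and our algorithm also work when the number of cycles that an agent may discard is bounded.
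\end{abstract}

\section{Introduction}

This paper concerns the limits of preprocessing, and the speed of exact algorithms, for a version of kidney exchange in which the participating institutions may overrule the proposed transplants. We begin by recalling the setting.

A patient who needs a kidney may have a willing but incompatible donor. A kidney exchange program (KEP) pools such pairs and arranges cycles of transplants, in which each donor gives to the patient of the next pair. The pairs form the vertices of a directed graph whose edges record compatibility. Logistics limit the length of a cycle to some number $d$, and a directed cycle of length at most $d$ is called a \emph{$d$-cycle}. Deciding whether disjoint $d$-cycles can cover $k$ vertices is NP-complete for each $d\ge3$~\cite{ABS}. The problem is fixed-parameter tractable (FPT) in $k$~\cite{MD}, and faster algorithms have appeared recently~\cite{BBDS,TX}.

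\paragraph{Multi-agent KEPs.}
When several hospitals or countries share a pool, each of these \emph{agents} cares primarily about its own patients. Blom, Smeulders, and Spieksma~\cite{BSS} proposed to look for solutions that no agent wants to alter. Jansen, Lamme, and Verhaegh~\cite{JLV} added a bound $c$ on the extent of an alteration. The following definition covers both notions.

\begin{definition}\label{def:reject}
Let $G$ be a directed graph whose vertex set is partitioned into $V_1,\dots,V_p$, and let $c\in\{0,1,2,\dots\}\cup\{\infty\}$. A cycle is \emph{$i$-internal} if all its vertices lie in $V_i$. Agent $i$ \emph{$c$-rejects} a packing $\C$ of vertex-disjoint $d$-cycles if deleting at most $c$ cycles from $\C$ and adding $i$-internal $d$-cycles can produce a packing that covers more vertices of $V_i$ than $\C$ does. If no agent $c$-rejects $\C$, then $\C$ is \emph{$c$-rejection-proof}.
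\end{definition}

\problem{$c$-Rejection-Proof Kidney Exchange with $d$-cycles ($c$-RPKE-$d$)}
{A directed graph $G$, a partition $V_1,\dots,V_p$ of $V(G)$, and an integer $k$.}
{Decide whether some $c$-rejection-proof packing of $d$-cycles covers at least $k$ vertices.}

Replacing the $d$-cycles by an arbitrary collection of sets of size at most $d$ gives the more general problem $c$-RP-$d$-SP. We omit $c$ from the notation when $c=\infty$, which is the original problem. RPKE-$d$ is $\Sigma_2^P$-complete for $d\ge3$~\cite{BSS}.

The closest earlier work is that of Jansen et al.~\cite{JLV}, whose bounds are the best we know of. For constant $d$, they reduce an instance of RP-$d$-SP or RPKE-$d$ to a set system with $\Oh(k^{d^2+d})$ sets. Exhaustive search on this kernel gives their main theorem, an algorithm with running time $2^{\Oh(k\log k)}$ plus a polynomial. With the dependence on $d$ made explicit, their analysis bounds the first term by $k^{(2d^3+2d^2+o(1))k}$. They point out that their proof for the kernel does not carry over to finite $c$.

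\paragraph{Our contribution.}
We improve the kernel and the algorithm, and we prove that the new kernel exponent is optimal. The table summarizes the bounds for constant $d\ge3$. The upper bounds hold for every $c$. The lower bounds hold for every $c\ge2$, already for two agents, unless \collapse.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
 & Jansen et al.\ ($c=\infty$) & New upper bound & New lower bound\\
\hline
Kernel for RP-$d$-SP & $k^{d^2+d}$ & $k^{d^2-d+1}$ & $k^{d^2-d+1-\varepsilon}$\\
Kernel for RPKE-$3$ & $k^{12}$ & $k^{6}$ & $k^{6-\varepsilon}$\\
Kernel for RPKE-$d$ & $k^{d^2+d}$ & $k^{3d-2}$ & $k^{2d-\varepsilon}$\\
Running time & $k^{(2d^3+2d^2+o(1))k}$ & $k^{(2d+o(1))k}$ & see Section~\ref{sec:time}\\
\hline
\end{tabular}
\end{center}

Ordinary $d$-set packing has kernel exponent $d$~\cite{DM}, so rejections raise the exponent from linear to quadratic. The table also shows that, for every $d\ge3$, kidney exchange can be compressed strictly further than its set packing generalization. Our kernel for kidney exchange outputs a subgraph of the input.

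The kernels follow the two-step plan of~\cite{JLV}, which treats the internal sets first. We use the first step only to find $\Oh(k^d)$ elements on which all rejections can be observed. The second step keeps representative families, in the sense of Monien~\cite{Mon}, for each way of meeting these elements. The lower bounds rest on a new gadget. At a cost that is linear in $q$, it uses the threat of a rejection to force a solution to cover one out of $q^{d-1}$ groups of elements. We combine several copies of this gadget with the composition of Dell and Marx~\cite{DM}.

The algorithm does not enumerate packings. It computes a single candidate by color coding~\cite{AYZ}, looks for a rejection, and branches on how a true solution escapes that rejection. Alternating between candidates and violated constraints is familiar from implicit hitting set algorithms~\cite{CKMV}.

For fixed $d$, our running time is still of the form $2^{\Oh(k\log k)}$, and the gain is in the constant of the exponent. For $d=3$ this constant drops from $72$ to $6$. Jansen et al.\ proved that $2^{o(k\log k)}$ is impossible under the Exponential Time Hypothesis (ETH). That hypothesis is now in question, because a $2^{o(n)}$-time algorithm for 3-SAT has been announced~\cite{SAT}; see~\cite{After} for work on ordinary set packing in its wake. We have not verified the announcement, and we rely neither on it nor on the ETH. Our evidence that the exponent must grow linearly with $d$ takes the form of an unconditional reduction from $N\times N$ \textsc{Clique}.

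\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:upper} presents the two kernels and the algorithm. The kernel lower bounds follow in Section~\ref{sec:lower}, the reduction concerning the running time in Section~\ref{sec:time}, and open problems in Section~\ref{sec:conclusion}. A star $(\bigstar)$ indicates that the proof is in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{packing} is a collection $\X$ of pairwise disjoint sets, and it \emph{covers} the elements of $\bigcup\X$. We use $n$ for the number of elements or vertices of an input and $m$ for its number of sets or edges. We assume $1\le k\le n$.

A subfamily $\F'\subseteq\F$ is \emph{$L$-representative} if every set of at most $L$ elements that is disjoint from some member of $\F$ is also disjoint from some member of $\F'$. The next lemma is a standard consequence of the sunflower lemma~\cite{ER}.

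\begin{lemma}[$\bigstar$]\label{lem:rep}
Let $j\ge0$ be a constant. Given $L\ge1$ and a family of sets of size $j$, an $L$-representative subfamily with $\Oh(L^j)$ sets can be computed in polynomial time.
\end{lemma}

\paragraph{Rejection-proof set packing.}
Let $\S$ be a collection of nonempty subsets of a universe $U$ that is partitioned into $U_1,\dots,U_p$. Agent $i$ \emph{owns} the elements of $U_i$. A member of $\S$ is \emph{$i$-internal} if it is contained in $U_i$, and \emph{internal} if it is $i$-internal for some $i$. Definition~\ref{def:reject} applies with the members of $\S$ in the role of the $d$-cycles.

\problem{$c$-Rejection-Proof $d$-Set Packing ($c$-RP-$d$-SP)}
{A partitioned universe $U_1,\dots,U_p$, a collection $\S$ of sets of size at most $d$, and an integer $k$.}
{Decide whether some $c$-rejection-proof packing $\X\subseteq\S$ covers at least $k$ elements.}

Such a packing is a \emph{solution}. We identify an instance of $c$-RPKE-$d$ with the set system formed by the vertex sets of its $d$-cycles.

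It is convenient to describe a rejection by the added sets alone. For packings $\X$ and $\Z$, let $\X_\Z$ consist of the sets of $\X$ that meet $\bigcup\Z$. A packing $\Z$ of $i$-internal sets is a \emph{$c$-objection} of agent $i$ to $\X$ if
\begin{equation}\label{eq:obj}
|\X_\Z|\le c\qquad\text{and}\qquad \Bigl|\bigcup\Z\Bigr|>\sum_{X\in\X_\Z}|X\cap U_i|.
\end{equation}
We call the sum on the right the \emph{loss} of $\Z$.

\begin{observation}\label{obs:obj}
Agent $i$ $c$-rejects $\X$ if and only if it has a $c$-objection to $\X$.
\end{observation}

Indeed, given an objection, the agent deletes $\X_\Z$ and adds $\Z$. Conversely, the sets added in a rejection form an objection, because every set that they meet must have been deleted. The following lemma is implicit in~\cite{JLV} for $c=\infty$.

\begin{lemma}[$\bigstar$]\label{lem:yes}
If $\S$ contains $k$ pairwise disjoint sets, or if some packing of internal sets covers at least $k$ elements, then the instance is a YES-instance for every $c$.
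\end{lemma}

\paragraph{Kernelization lower bounds.}
A \emph{compression} of size $f(k)$ is a polynomial-time reduction to an arbitrary language whose output has at most $f(k)$ bits. Every kernel is a compression. A \emph{$(g+1)$-partite system} is a set $\E\subseteq W_0\times\dots\times W_g$, where the \emph{classes} $W_\ell$ are disjoint and have the same size. A \emph{perfect matching} is a subset of $\E$ that uses every element exactly once. The NP-complete problem 3DM asks whether a $3$-partite system has a perfect matching~\cite{GJ}. We use the following special case of a theorem of Bodlaender, Jansen, and Kratsch~\cite[Theorem~6]{BJK}, which builds on work of Dell and van Melkebeek~\cite{DvM}.

\begin{lemma}[\cite{BJK}]\label{lem:cross}
Let $Q$ be a parameterized problem and let $D>0$. Suppose that a polynomial-time algorithm maps any $t$ instances of 3DM with a common class size $s\ge2$ to an instance of $Q$ with parameter $\Oh(t^{1/D}s^{\Oh(1)})$, which is a YES-instance exactly when at least one input is. Then $Q$ has no compression of size $\Oh(k^{D-\varepsilon})$ for any $\varepsilon>0$, unless \collapse.
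\end{lemma}

\section{Smaller kernels and a faster FPT algorithm for rejection-proof packings}\label{sec:upper}

Both kernels begin in the same way. Let $d\ge2$ be a constant. We greedily compute a maximal packing. If it has at least $k$ sets, we answer YES by Lemma~\ref{lem:yes}. Otherwise its union $H$ has fewer than $dk$ elements and meets every set of $\S$. Hence no packing covers more than $L:=d^2k$ elements.

For each $h\in H$ and $s\in[d]$, take the internal sets of size $s$ that contain $h$. Remove $h$ from them, compute an $L$-representative subfamily by Lemma~\ref{lem:rep}, and put $h$ back. Let $\I$ consist of all internal sets that are kept in this way, and put
\[
R:=H\cup\bigcup\I .
\]
Both $\I$ and $R$ have size $\Oh(k^d)$. Every agent that owns an element of $R$ also owns an element of $H$, so there are $\Oh(k)$ such agents.

\begin{lemma}\label{lem:inI}
If agent $i$ has a $c$-objection to a packing $\X\subseteq\S$, then it has one that is contained in $\I$.
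\end{lemma}
\begin{proof}
Choose a $c$-objection $\Z$ of agent $i$ with as few sets outside $\I$ as possible, and suppose that $Z\in\Z\setminus\I$. Let $Y$ be the set of elements covered by the packing $(\X\setminus\X_\Z)\cup(\Z\setminus\{Z\})$. Then $|Y|\le L$ and $Y\cap Z=\emptyset$. Pick $h\in Z\cap H$. By construction, $\I$ contains a set $Z'$ of size $|Z|$ that contains $h$ and avoids $Y$. This set is $i$-internal, because agent $i$ owns $h$.

Replacing $Z$ by $Z'$ gives a packing $\Z'$ that covers as many elements as $\Z$ and satisfies $\X_{\Z'}\subseteq\X_\Z$. So $\Z'$ is a $c$-objection with fewer sets outside $\I$, a contradiction.
\end{proof}

The \emph{trace} of a set $S\in\S$ is $S\cap R$, which is never empty. The \emph{profile} of $S$ consists of its trace, its size, and the numbers $|S\cap U_i|$ for those agents $i$ that own an element of the trace. The next lemma is the common correctness argument for our two reduction rules.

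\begin{lemma}\label{lem:safe}
Let $\I\subseteq\S'\subseteq\S$. Suppose that for every packing $\X\subseteq\S$ and every $S\in\X$, some $S'\in\S'$ has the same profile as $S$ and is disjoint from all sets of $\X\setminus\{S\}$. Then, for every $c$, replacing $\S$ by $\S'$ does not change the answer.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inI}, a packing contained in $\S'$ is $c$-rejection-proof with respect to $\S'$ if and only if it is so with respect to $\S$. It therefore suffices to turn a solution $\X$ of the original instance into one that is contained in $\S'$.

Take $S\in\X\setminus\S'$ and replace it by the set $S'$ from the hypothesis. The result is a packing that covers equally many elements. Let $\Z\subseteq\I$ be a packing of $i$-internal sets. Since $\bigcup\Z\subseteq R\cap U_i$, the set $S$ meets $\bigcup\Z$ exactly when $S'$ does. If they do, then agent $i$ owns an element of their trace, and so $|S\cap U_i|=|S'\cap U_i|$. Thus the replacement changes none of the quantities in~\eqref{eq:obj}. By Lemma~\ref{lem:inI} the new packing is again a solution, and we repeat.
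\end{proof}

\paragraph{The kernel for set systems.}
For an explicit set system we can represent each profile directly.

\begin{rrule}\label{rr:sets}
For each profile, compute an $L$-representative subfamily of the sets $S\setminus R$, where $S$ ranges over the sets with that profile. Mark the corresponding sets $S$. Delete all unmarked sets outside $\I$, and then all elements that lie in no set.
\end{rrule}

\begin{theorem}\label{thm:setkernel}
For every constant $d\ge2$ and every $c$, the problem $c$-RP-$d$-SP has a kernel with $\Oh(k^{d^2-d+1})$ sets and elements.
\end{theorem}
\begin{proof}
Apply Reduction rule~\ref{rr:sets} once. Let $S$ belong to a packing $\X$ and put $Y=\bigcup(\X\setminus\{S\})$. As $|Y|\le L$, there is a marked set $S'$ with the profile of $S$ such that $S'\setminus R$ avoids $Y$. Its trace is that of $S$ and avoids $Y$ as well. So Lemma~\ref{lem:safe} applies.

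Every trace contains an element of $H$. Hence there are at most $|H|\cdot|R|^{j-1}=\Oh(k^{1+d(j-1)})$ traces of size $j$. Each of them occurs in $\Oh(1)$ profiles, and for each such profile we mark $\Oh(k^{d-j})$ sets. The number of remaining sets is therefore
\[
|\I|+\sum_{j=1}^d\Oh\bigl(k^{1+(d-1)j}\bigr)=\Oh\bigl(k^{d^2-d+1}\bigr).\qedhere
\]
\end{proof}

\paragraph{The kernel for kidney exchange.}
In a graph we can do better, by representing pieces of cycles. Let $C$ be a $d$-cycle. A \emph{segment} of $C$ is a part of $C$ that leads from a vertex $u\in R$ to a vertex $v\in R$ through a nonempty set $W$ of vertices outside $R$. We call $W$ its \emph{interior}. We allow $u=v$, which happens only if $u$ is the sole vertex of $C$ in $R$. Let $Q$ be the set of agents that own a vertex of $V(C)\cap R$. The \emph{signature} of the segment in $C$ is
\[
\bigl(u,\ v,\ |W|,\ Q,\ (|W\cap V_i|)_{i\in Q}\bigr).
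\]

\begin{rrule}\label{rr:graph}
For each signature, consider all segments that have this signature in some $d$-cycle, and compute an $L$-representative subfamily of their interiors. For each interior in the subfamily, mark one such segment. Replace $G$ by the union $G'$ of $G[R]$ and the marked segments.
\end{rrule}

\begin{theorem}\label{thm:graphkernel}
For every constant $d\ge2$ and every $c$, the problem $c$-RPKE-$d$ has a kernel with $\Oh(k^{3d-2})$ vertices and edges. For $d=3$ the bound is $\Oh(k^6)$.
\end{theorem}
\begin{proof}
The $d$-cycles can be listed in polynomial time, so Reduction rule~\ref{rr:graph} can be applied in polynomial time. Let $\S'$ consist of the vertex sets of the $d$-cycles of $G'$. Then $\I\subseteq\S'\subseteq\S$, because $G'$ contains $G[R]$.

Let $C$ be a cycle of a packing in $G$, and take a segment of $C$ with interior $W$. The packing covers at most $L$ vertices outside $W$. Some marked segment with the same signature has an interior that avoids all of them. Substituting it into $C$ gives a cycle that has the same profile and is disjoint from the other cycles of the packing. The other segments of $C$ and their signatures are unaffected. After doing this for every segment, the cycle lies in $G'$. So Lemma~\ref{lem:safe} applies.

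The graph $G[R]$ has $\Oh(k^{2d})$ edges, and $2d\le3d-2$. For a signature with $|W|=j$ we mark $\Oh(k^j)$ segments, each of constant size. If $u=v$, then $u\in H$ and $Q$ is determined by $u$, so these signatures contribute $\Oh(k^d)$ segments. If $u\ne v$, there are $\Oh(k^{2d})$ choices for $(u,v)$. Apart from the owners of $u$ and $v$, the set $Q$ contains at most $d-2-j$ agents, each chosen from $\Oh(k)$ possibilities. These signatures contribute $\Oh(k^{2d}\cdot k^{d-2-j}\cdot k^j)=\Oh(k^{3d-2})$ segments.

Finally, let $d=3$ and $u\ne v$. Then $u$ and $v$ are the only vertices of the cycle in $R$, so one of them lies in $H$. This leaves $\Oh(k^4)$ pairs and $\Oh(k^5)$ marked segments, and the size of $G[R]$ dominates.
\end{proof}

\paragraph{The algorithm.}
For the rest of this section, $c$ and $d$ may be part of the input. A \emph{request} is a triple $(A,P,\lambda)$, where $A,P\subseteq U$ and $\lambda$ assigns nonnegative integers with sum at most $d$ to the agents. A set $S\in\S$ \emph{satisfies} the request if $P\subseteq S\subseteq A$ and $|S\cap U_i|\ge\lambda(i)$ for all $i$. The next lemma is an application of color coding.

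\begin{lemma}[$\bigstar$]\label{lem:request}
Given $r$ requests, in $2^{\Oh(dr)}(n+m)^{\Oh(1)}$ time one can find pairwise disjoint sets $Y_1,\dots,Y_r\in\S$ of maximum total size such that $Y_j$ satisfies the $j$-th request, or report that no such sets exist. This also holds if the input is a directed graph and $\S$ consists of its $d$-cycles.
\end{lemma}

\begin{theorem}\label{thm:algo}
Both $c$-RP-$d$-SP and $c$-RPKE-$d$ can be solved in $k^{2dk}\cdot2^{\Oh(dk)}\cdot(n+m)^{\Oh(1)}$ time, where the hidden constants do not depend on $c$ or $d$. For constant $d$, they can be solved in $k^{(2d+o(1))k}+(n+m)^{\Oh(1)}$ time.
\end{theorem}
\begin{proof}
The second statement follows from the first by running a kernel beforehand. For the first, we use Lemma~\ref{lem:request} with $k$ copies of the request $(U,\emptyset,0)$ to test whether there are $k$ disjoint sets. If so, we answer YES by Lemma~\ref{lem:yes}. From now on, every packing has fewer than $k$ sets.

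We can find a $c$-objection to a given packing $\Y$, if there is one, in $2^{\Oh(dk)}(n+m)^{\Oh(1)}$ time. To do so, try every agent $i$, every $\Y'\subseteq\Y$ with $|\Y'|\le c$, and every $r'\in[k-1]$. Apply Lemma~\ref{lem:request} to $r'$ copies of $(U_i\setminus\bigcup(\Y\setminus\Y'),\emptyset,0)$, and check whether the result covers more than $|U_i\cap\bigcup\Y'|$ elements.

For each $r\in[k-1]$ we explore a search tree. A node stores disjoint sets $P_1,\dots,P_r$ of size at most $d$ and functions $\lambda_1,\dots,\lambda_r$, each with sum at most $d$. We maintain that $\lambda_j(i)>0$ exactly when $P_j$ meets $U_i$. At the root, all sets are empty and all functions are zero. A node is processed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:request} to the requests $(U,P_j,\lambda_j)$ to obtain a packing $\Y=\{Y_1,\dots,Y_r\}$. If there is none, or if it covers fewer than $k$ elements, abandon the node.
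\item Look for a $c$-objection $\Z$ to $\Y$. If there is none, or if $\Z$ covers at least $k$ elements, answer YES. Otherwise let $i$ be the objecting agent.
\item Branch over all $z\in\bigcup\Z\setminus(P_1\cup\dots\cup P_r)$ and all $j$ with $|P_j|<d$, and add $z$ to $P_j$. If $\lambda_j(i)=0$, also branch over all positive values for $\lambda_j(i)$ that keep the sum of $\lambda_j$ at most $d$.
\end{enumerate}
If no node answers YES, we answer NO. Every YES answer is correct, by Observation~\ref{obs:obj} and Lemma~\ref{lem:yes}.

Now let $\X=\{X_1,\dots,X_r\}$ be a solution. Call a node of the $r$-th tree \emph{consistent} if, for all $j$, we have $P_j\subseteq X_j$ and every positive value $\lambda_j(i)$ equals $|X_j\cap U_i|$. The root is consistent. A consistent node is not abandoned in Step~1, because the sets $X_j$ satisfy its requests.

\begin{claim}
A consistent node that reaches Step~3 has a consistent child.
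\end{claim}
\begin{proof}
It suffices to show that some $X_j\setminus P_j$ meets $\bigcup\Z$. An element of this intersection lies in none of $P_1,\dots,P_r$, and adding it to $P_j$ with $\lambda_j(i)=|X_j\cap U_i|$ gives a consistent child.

Suppose that no $X_j\setminus P_j$ meets $\bigcup\Z$. Then every $X_j\in\X_\Z$ meets $\bigcup\Z$ in an element of $P_j\cap U_i$. For such an index $j$ we have $Y_j\in\Y_\Z$, since $P_j\subseteq Y_j$. We also have $\lambda_j(i)>0$, so $|X_j\cap U_i|=\lambda_j(i)\le|Y_j\cap U_i|$. Hence $|\X_\Z|\le|\Y_\Z|$, and the loss of $\Z$ for $\X$ is at most its loss for $\Y$. This makes $\Z$ a $c$-objection to the solution $\X$, a contradiction.
\end{proof}

Each branching adds an element to some $P_j$, so the tree has depth at most $dr$. By the claim, some consistent node answers YES.

It remains to count the nodes. A node at depth $t$ is determined by two pieces of data. The first is a list of $t$ pairs, each giving the position of $z$ within $\bigcup\Z$ and the index $j$. There are at most $k^2$ options per pair, because $|\bigcup\Z|<k$ in Step~3. The second is, for each $j$, the sequence of positive values that were assigned to $\lambda_j$. There are $2^d$ sequences of positive integers with sum at most $d$. So a tree has at most $(dr+1)\,k^{2dr}\,2^{dr}$ nodes, and each takes $2^{\Oh(dk)}(n+m)^{\Oh(1)}$ time.
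\end{proof}

\section{Tight kernel lower bounds for rejection-proof packings}\label{sec:lower}

The set $R$ of the previous section can be much larger than $k$. We now show that this is unavoidable, by letting rejections decide which small part of a large universe must be covered. One construction serves for both set systems and graphs.

\begin{lemma}\label{lem:lift}
Let $d\ge3$ and $2\le g\le d-1$ be constants, let $q\ge2$, and put $\Sigma=[q]^{d-1}$. Suppose that for every $\bs\in\Sigma^g$ we are given a system $\E_{\bs}$ on the same classes $W_0,\dots,W_g$ of size $M$. In polynomial time one can construct an instance with two agents, sets of size $d$, and $k=\Oh(q+M)$ such that, for every $c\ge2$, it is a YES-instance of $c$-RP-$d$-SP if and only if some $\E_{\bs}$ has a perfect matching.
\end{lemma}
\begin{proof}
We build one gadget for each $\ell\in[g]$. Gadget $\ell$ has the following elements.
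\begin{itemize}
\item \emph{Nodes} $a_i(\sigma)$ for $\sigma\in\Sigma$ and $i\in[d-1]$, owned by agent~1. We call $i$ the \emph{level} of the node. The node $a_1(\sigma)$ depends only on $\sigma_1$, the node $a_2(\sigma)$ only on $\sigma_2$, and for $i\ge3$ the node $a_i(\sigma)$ depends only on $(\sigma_1,\dots,\sigma_i)$. There are no other identifications. So levels 1 and 2 have $q$ nodes each, and level $i\ge3$ has $q^i$ nodes.
\item \emph{Ports} $x^\ell(\sigma,v)$ for $\sigma\in\Sigma$ and $v\in W_\ell$, owned by agent~1.
\item For each level, $q-1$ \emph{guards}. A guard is a set of $d-1$ new elements, of which $d-2$ are owned by agent~1 and one by agent~2.
\item A set $A_1$ of $d-1$ new elements and a set $A_2$ of two new elements, all owned by agent~2.
\end{itemize}
Outside the gadgets, each $w\in W_0$ gets a set $P_w$ of $d-g\ge1$ new elements owned by agent~2. There are four types of sets, the first three of which lie within a single gadget.
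\begin{itemize}
\item The T-sets, or \textbf{t}hreats, are $T(\sigma,v)=\{a_1(\sigma),\dots,a_{d-1}(\sigma),x^\ell(\sigma,v)\}$ for $\sigma\in\Sigma$ and $v\in W_\ell$.
\item A G-set consists of a \textbf{g}uard together with any one node of its level.
\item The C-sets are $A_1\cup\{a_1(\sigma)\}$ and $A_2\cup\{a_2(\sigma),\dots,a_{d-1}(\sigma)\}$ for $\sigma\in\Sigma$. They are \textbf{c}heap for agent~1 to give up.
\item The E-sets \textbf{e}ncode the input. For every $\bs=(\sigma^1,\dots,\sigma^g)$ and every $(w,v_1,\dots,v_g)\in\E_{\bs}$, we add the set $P_w\cup\{x^1(\sigma^1,v_1),\dots,x^g(\sigma^g,v_g)\}$.
\end{itemize}
Every set has size $d$, and the T-sets are the only internal sets.

Let $H$ consist of all nodes of levels 1 and 2, one element of each guard of level at least 3, and one element of each $P_w$. Every T-set contains two elements of $H$, and every other set contains exactly one. We have
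\[
|H|=M+g\bigl(2q+(d-3)(q-1)\bigr)=M+g\bigl(2+(d-1)(q-1)\bigr),
\]
and we put $k=d|H|$. The next two claims prove the lemma for all $c\ge2$ at once.

\begin{claim}
If a $2$-rejection-proof packing $\X$ covers at least $k$ elements, then some $\E_{\bs}$ has a perfect matching.
\end{claim}
\begin{proof}
The packing has at least $|H|$ sets, so each of them contains exactly one element of $H$. Hence $\X$ contains no T-set.

Fix a gadget $\ell$. We choose $\sigma\in\Sigma$ one coordinate at a time, so that no node $a_i(\sigma)$ lies in a G-set of $\X$. This is possible because, once $\sigma_1,\dots,\sigma_{i-1}$ are fixed, the $q$ values of $\sigma_i$ give $q$ different nodes of level $i$, while that level has only $q-1$ guards. Call the resulting string $\sigma^\ell$.

Suppose that a port $x^\ell(\sigma^\ell,v)$ is not covered. Then the only sets of $\X$ that can meet $T(\sigma^\ell,v)$ are one C-set containing $A_1$ and one containing $A_2$. Together they contain at most $1+(d-2)<d$ elements of agent~1. So $\{T(\sigma^\ell,v)\}$ is a $2$-objection, which is a contradiction.

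Thus all $M$ ports $x^\ell(\sigma^\ell,v)$ are covered, necessarily by E-sets. The packing has at most $M$ E-sets, one for each $P_w$, and each has exactly one port of gadget $\ell$. So it has exactly $M$ of them, and all use the string $\sigma^\ell$. As this holds for every $\ell$, the E-sets of $\X$ give a perfect matching of $\E_{(\sigma^1,\dots,\sigma^g)}$.
\end{proof}

\begin{claim}
If some $\E_{\bs}$ has a perfect matching, then a rejection-proof packing covers $k$ elements.
\end{claim}
\begin{proof}
Let $\bs=(\sigma^1,\dots,\sigma^g)$. We start $\X$ with the $M$ E-sets of the matching. In gadget $\ell$ we add the two C-sets of $\sigma^\ell$. A \emph{sibling} at level $i$ is a node $a_i(\tau)$, where $\tau$ first differs from $\sigma^\ell$ in position $i$. Each level has $q-1$ siblings, and we cover them by G-sets with distinct guards. The packing $\X$ has $|H|$ sets and therefore covers $k$ elements. It covers all nodes of levels 1 and 2.

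Agent~2 has no internal sets. Let $\Z$ be a packing of T-sets, and consider a member $T(\tau,v)$ in gadget $\ell$. If $\tau=\sigma^\ell$, then $\X$ covers all its elements. Otherwise at most $d-2$ of its elements are uncovered, and it contains a sibling, so it meets a G-set of $\X$. Different members of $\Z$ meet different G-sets, because a G-set contains only one node.

The loss of $\Z$ counts every element of $\bigcup\Z$ that is covered by $\X$. For each G-set in $\X_\Z$, it also counts $d-2$ guard elements, which lie in no T-set. So the loss is at least $|\bigcup\Z|$, and $\Z$ is not an objection.
\end{proof}
This completes the proof of Lemma~\ref{lem:lift}.
\end{proof}

Each system $\E_{\bs}$ can itself hold many instances of 3DM. The following composition is due to Dell and Marx~\cite{DM}. We prove it in the appendix with a variant of their selector gadget, whose structure we need again for graphs.

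\begin{lemma}[$\bigstar$]\label{lem:select}
Let $g\ge2$ be a constant, let $s\ge2$, and let $q_0,\dots,q_g\ge1$. Given a $(g+1)$-partite system with class size $s$ for each $\beta\in[q_0]\times\dots\times[q_g]$, one can construct in polynomial time a $(g+1)$-partite system with class size $(1+\sum_\ell q_\ell)s$ that has a perfect matching if and only if one of the given systems has one.
\end{lemma}

\begin{theorem}\label{thm:setlower}
Let $d\ge3$, $c\ge2$, and $\varepsilon>0$. Unless \collapse, the problem $c$-RP-$d$-SP has no compression of size $\Oh(k^{d^2-d+1-\varepsilon})$, even for two agents.
\end{theorem}
\begin{proof}
Let $D=(d-1)^2+d=d^2-d+1$. Given $t$ instances of 3DM with class size $s$, put $q=\max\{2,\lceil t^{1/D}\rceil\}$ and repeat instances until there are $q^D$. Make each of them $d$-partite by repeating the last coordinate of every triple in $d-3$ new classes. This preserves the existence of a perfect matching.

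Index the instances by the pairs $(\bs,\beta)\in\Sigma^{d-1}\times[q]^d$, where $\Sigma=[q]^{d-1}$. For each $\bs$, Lemma~\ref{lem:select} combines the $q^d$ instances $(\bs,\beta)$ into one system $\E_{\bs}$ with class size $(dq+1)s$. Lemma~\ref{lem:lift} with $g=d-1$ then gives an instance with $k=\Oh(qs)=\Oh(t^{1/D}s)$, which is a YES-instance exactly when some input is. Now apply Lemma~\ref{lem:cross}.
\end{proof}

The kernel of Theorem~\ref{thm:setkernel} can be written in $\Oh(k^{d^2-d+1}\log k)$ bits, so its exponent is optimal.

In a graph, an edge can only relate two ports. We therefore use two gadgets, together with a composition in which all information about the inputs sits between two of the three classes.

\begin{lemma}[$\bigstar$]\label{lem:triangle}
Given $q^2$ instances of 3DM with class size $s\ge2$, one can construct in polynomial time an undirected tripartite graph with classes $W_0,W_1,W_2$ of equal size $\Oh(qs^3)$, whose vertex set can be partitioned into triangles if and only if some input is a YES-instance. The classes, and the edges incident with $W_0$, depend only on $q$ and $s$.
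\end{lemma}

\begin{theorem}\label{thm:graphlower}
Let $d\ge3$, $c\ge2$, and $\varepsilon>0$. Unless \collapse, the problem $c$-RPKE-$d$ has no compression of size $\Oh(k^{2d-\varepsilon})$, even for two agents.
\end{theorem}
\begin{proof}
As before, we may assume that there are $q^{2d}$ instances of 3DM with class size $s$, where $q\ge2$ and $q=\Oh(t^{1/(2d)})$. Index them by $\Sigma^2\times[q]^2$. For each $(\sigma,\tau)\in\Sigma^2$, Lemma~\ref{lem:triangle} gives a graph $F_{\sigma,\tau}$. These graphs have the same classes and the same edges at $W_0$. Let $\E_{(\sigma,\tau)}$ be the set of triangles of $F_{\sigma,\tau}$, and apply the construction of Lemma~\ref{lem:lift} with $g=2$. Its parameter is $\Oh(qs^3)$. By Lemma~\ref{lem:cross}, it suffices to give a directed graph on the same universe whose $d$-cycles are exactly the sets of this instance.

Turn every guard, both sets $A_1$, and every $P_w$ into a directed path. Then add the following edges, where the first three items refer to each gadget separately.
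\begin{enumerate}
\item For all $\sigma$ and $v$, add the cycle $a_1(\sigma)\to\dots\to a_{d-1}(\sigma)\to x^\ell(\sigma,v)\to a_1(\sigma)$.
\item For each guard, add edges from all nodes of its level to its first vertex, and from its last vertex to all nodes of its level. Do the same for $A_1$ and level 1.
\item Writing $A_2=\{y,y'\}$, add $y\to y'$, edges from all nodes of level $d-1$ to $y$, and edges from $y'$ to all nodes of level 2.
\item For each edge $wu$ with $w\in W_0$ and $u\in W_1$, add edges from the last vertex of $P_w$ to all ports $x^1(\sigma,u)$. For each edge $wv$ with $w\in W_0$ and $v\in W_2$, add edges from all ports $x^2(\tau,v)$ to the first vertex of $P_w$.
\item For each edge $uv$ of $F_{\sigma,\tau}$ with $u\in W_1$ and $v\in W_2$, add $x^1(\sigma,u)\to x^2(\tau,v)$.
\end{enumerate}
Every set of the instance is now the vertex set of a cycle of length $d$.

To see that there are no other $d$-cycles, assign each vertex a layer modulo $d$. In gadget~1, the ports and $y$ get layer 0, the vertex $y'$ gets layer 1, and the nodes of level $i$ get layer $i$. A guard of level $i$ runs through layers $i+1,\dots,i+d-1$, and $A_1$ is treated as a guard of level 1. In gadget~2, all these layers are increased by one. Each $P_w$ runs through layers $2,\dots,d-1$. Every edge leads to the next layer, so every $d$-cycle has exactly one vertex in each layer.

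A $d$-cycle that meets a guard or a set $A_1$ contains that whole path and one node of its level. It is therefore a G-set or a C-set. A $d$-cycle that meets $P_w$ consists of $P_w$ and two ports $x^1(\sigma,u)$ and $x^2(\tau,v)$. Then $wuv$ is a triangle of $F_{\sigma,\tau}$, so the cycle is an E-set.

Any other $d$-cycle stays within one gadget, because no edge leads directly from gadget~2 to gadget~1. It contains either a port or $y$. Outside the guards, the only in-neighbor of a node $a_i(\sigma)$ with $i\ge3$ is $a_{i-1}(\sigma)$. If the cycle contains the port $x^\ell(\sigma,v)$, then it enters this port from $a_{d-1}(\sigma)$ and leaves it to $a_1(\sigma)$, so it equals $T(\sigma,v)$. If it contains $y$, then it enters $y$ from some $a_{d-1}(\sigma)$ and leaves it to $y'$, so it is a C-set.
\end{proof}

For $d=3$, Theorems~\ref{thm:graphkernel} and~\ref{thm:graphlower} show that the optimal exponent is 6.

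\section{A barrier to a sublinear dependence on $d$}\label{sec:time}

Since $k$ counts elements, one might hope to remove the factor $d$ from the exponent in Theorem~\ref{thm:algo}. We show that this would have consequences for $N\times N$ \textsc{Clique}~\cite{LMS}. In that problem we are given a graph on the vertex set $[N]\times[N]$, and we ask for a clique with one vertex in each row. Exhaustive search takes about $N^N$ steps.

The reduction borrows two ideas. Grouping variables and guessing how often each value occurs comes from Cygan et al.~\cite{CFG}. Exposing conflicts through a single uncovered element comes from Jansen et al.~\cite{JLV}.

\begin{theorem}\label{thm:time}
Let $d\ge15$, $c\ge2$, and $\delta>0$. If $c$-RP-$d$-SP with three agents can be solved in $k^{\delta dk}(n+m)^{\Oh(1)}$ time, then $N\times N$ \textsc{Clique} can be solved in $\Oh(N^{53\delta N})$ time.
\end{theorem}
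\begin{proof}
Put $r=\lfloor(d-3)/12\rfloor\ge1$. Let $\kappa$ be the least positive even integer with $r\kappa^2\ge N$, and put $K=\kappa^2$. We pad the graph to $rK$ rows, making each new vertex adjacent to all vertices in other rows. Split the rows into $K$ \emph{buckets} of $r$ rows, indexed by the integers modulo $K$. With $B=\lceil N^{1/3}\rceil$, encode each choice of one vertex per row of a bucket injectively as a word in $[B]^{3r}$.

Arrange the buckets in a $\kappa\times\kappa$ grid, and call the rows and columns of this grid \emph{lines}. Every bucket lies on two lines, and two buckets share at most one line. For each line $\Lambda$ and each $t\in[3r]$, create a \emph{pool} $W_{\Lambda,t}$ of $\kappa$ elements. We try all ways of labeling the pool elements with letters from $[B]$, up to reordering within each pool. There are at most $(\kappa+1)^{6r\kappa B}=2^{\Oh(N^{5/6}\log N)}$ such labelings, and we build one instance for each.

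Agent~3 owns the pools, an element $u_j$ for each bucket $j$, and one more element $z$. Each bucket $j$ also has elements $h_j$ and $h'_j$, owned by agent~1 if $j$ is odd and by agent~2 if $j$ is even. There are three types of sets.
\begin{itemize}
\item The \emph{link sets} are the internal sets $\{h_j,h'_j\}$.
\item A \emph{choice set} of bucket $j$ consists of $h_j$, $h'_{j+1}$, $u_j$, and one element of $W_{\Lambda,t}$ for each of the two lines $\Lambda$ through $j$ and each $t\in[3r]$. We require that the labels spell the same word on both lines, and that this word encodes a clique in the rows of bucket $j$. A choice set has $6r+3$ elements, of which agent~3 owns $6r+1$.
\item Let $E$ and $E'$ be disjoint choice sets of different buckets whose cliques do not together form a clique. Then $\{z\}\cup((E\cup E')\cap U_3)$ is a \emph{conflict set}. It is $3$-internal and has size $12r+3\le d$.
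\end{itemize}
We put $k=2K+12r+4$.

\begin{claim}
If one of the instances has a $2$-rejection-proof packing $\X$ that covers at least $k$ elements, then the required clique exists.
\end{claim}
\begin{proof}
All conflict sets contain $z$, so a packing without choice sets covers at most $2K+12r+3$ elements. Thus $\X$ contains a choice set.

Suppose that $\X$ has a choice set of bucket $j$ but none of bucket $j-1$. Then $h'_j$ is uncovered. The owner of $h_j$ owns no other element of the choice set, since $K$ is even and $j+1$ has the other parity. So the link set $\{h_j,h'_j\}$ forms a $1$-objection, a contradiction. It follows that $\X$ has a choice set of every bucket.

These $K$ sets cover all elements except $z$, so $\X$ contains no other set. If two of their cliques did not together form a clique, the corresponding conflict set would form a $2$-objection, as it has size $12r+3$ and loss $12r+2$. So the union of the $K$ cliques is a clique.
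\end{proof}

\begin{claim}
If the required clique exists, then one of the instances has a rejection-proof packing that covers at least $k$ elements.
\end{claim}
\begin{proof}
The clique determines a word for each bucket. Label $W_{\Lambda,t}$ with the $t$-th letters of the words of the $\kappa$ buckets on $\Lambda$. Then there are disjoint choice sets $E_j$, one per bucket, that spell these words. They cover all elements except $z$, and $K(6r+3)\ge k$ because $K\ge4$. So only agent~3 can object, and an objection consists of a single conflict set $Z$.

Let $Z$ arise from choice sets $E$ and $E'$ of buckets $j$ and $j'$. It meets $E_j$ and $E_{j'}$ in $u_j$ and $u_{j'}$. If it meets a third set of the packing, its loss is at least $18r+3\ge|Z|$, so it is no objection. Otherwise $Z\setminus\{z\}\subseteq E_j\cup E_{j'}$. Take a line through $j$ that misses $j'$. The set $E_{j'}$ avoids the pools of this line, so $E$ and $E_j$ agree on these pools and spell the same word. Likewise, $E'$ and $E_{j'}$ spell the same word. Hence the cliques of $E$ and $E'$ are parts of one clique, which contradicts the definition of $Z$.
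\end{proof}

Each instance has size $N^{\Oh(d)}$ and parameter $k=(2+o(1))N/r$. Since $d\le12r+14\le26r$, the assumed algorithm solves it in $N^{(52+o(1))\delta N}$ time. The number of instances is $2^{o(N)}$, and the bound follows.
\end{proof}

Consequently, a running time of $k^{f(d)k}(n+m)^{\Oh_d(1)}$ with $f(d)=o(d)$ would solve $N\times N$ \textsc{Clique} in $\Oh(N^{\varepsilon N})$ time for every $\varepsilon>0$. We know of no such algorithm, nor of a way to obtain one from a subexponential algorithm for 3-SAT.

\section{Conclusion and discussion}\label{sec:conclusion}

Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, we determined the optimal kernel exponent of rejection-proof $d$-set packing for every $d\ge3$, and that of rejection-proof kidney exchange for $d=3$. We also reduced the exponent of the running time from cubic to linear in $d$.

Three questions remain. For kidney exchange with $d\ge4$, the kernel exponent is only known to lie between $2d$ and $3d-2$. Our lower bounds use rejections that discard two sets, so smaller kernels may exist for $c=1$. Finally, the reduction of Theorem~\ref{thm:time} produces set systems, and we do not know whether a similar barrier holds for graphs.

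\begin{thebibliography}{99}
\bibitem{ABS} D.~J. Abraham, A.~Blum, and T.~Sandholm. Clearing algorithms for barter exchange markets: enabling nationwide kidney exchanges. In \emph{Proc.\ EC}, 2007.
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J.\ ACM} 42(4), 1995.
\bibitem{BBDS} A.~Banik, S.~Bhore, P.~Dey, and A.~Sahu. Kidney exchange: faster parameterized algorithms and tighter lower bounds. arXiv:2512.24037.
\bibitem{BSS} D.~Blom, B.~Smeulders, and F.~Spieksma. Rejection-proof mechanisms for multi-agent kidney exchange. \emph{Games and Economic Behavior} 143:25--50, 2024.
\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J.\ Discrete Math.} 28(1), 2014. Numbering as in arXiv:1206.5941.
\bibitem{CKMV} K.~Chandrasekaran, R.~Karp, E.~Moreno-Centeno, and S.~Vempala. Algorithms for implicit hitting set problems. In \emph{Proc.\ SODA}, 2011.
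\bibitem{CFG} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a. Tight lower bounds on graph embedding problems. \emph{J.\ ACM} 64(3), 2017.
\bibitem{DM} H.~Dell and D.~Marx. Kernelization of packing problems. In \emph{Proc.\ SODA}, 2012. Full version: arXiv:1812.03155.
\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J.\ ACM} 61(4), 2014.
\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J.\ London Math.\ Soc.} 35, 1960.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{JLV} B.~M.~P. Jansen, J.~S.~K. Lamme, and R.~F.~A. Verhaegh. An ETH-tight FPT algorithm for rejection-proof set packing with applications to kidney exchange. In \emph{Proc.\ IPEC}, LIPIcs 358, 9:1--9:15, 2025. arXiv:2509.11965.
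\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J.\ Comput.} 47(3), 2018.
\bibitem{MD} A.~Maiti and P.~Dey. Parameterized algorithms for kidney exchange. In \emph{Proc.\ IJCAI}, 2022.
\bibitem{Mon} B.~Monien. How to find long paths efficiently. \emph{Annals of Discrete Mathematics} 25, 1985.
\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{Proc.\ FOCS}, 1995.
\bibitem{TX} K.~Tian and M.~Xiao. A faster deterministic algorithm for kidney exchange via representative set. arXiv:2603.18471.
\bibitem{SAT} A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, as cited in~\cite{After}.
\bibitem{After} After ETH: canonical sparsification for set packing and covering. arXiv:2612.10660.
\end{thebibliography}

\appendix

\section{Omitted proofs from Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
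For $j=0$ the family has at most one member, so let $j\ge1$. By the sunflower lemma~\cite{ER}, among more than $j!\,(L+1)^j$ sets of size $j$ there are $L+2$ whose pairwise intersections all equal the same core. The usual greedy proof finds them in polynomial time. While the family is that large, find such a sunflower and delete one of its members.

A set $Y$ of at most $L$ elements that avoids the deleted member also avoids the core. Outside the core, the other $L+1$ members are pairwise disjoint, so $Y$ avoids one of them. Hence the family remains $L$-representative after every deletion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
For each agent $i$, take a packing of $i$-internal sets that covers as many elements as possible, and let $\X_0$ be the union of these packings. After any alteration of $\X_0$ by agent $i$, the elements of $U_i$ are still covered only by $i$-internal sets. So no alteration helps, and $\X_0$ is rejection-proof.

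Adding a set to a packing can only enlarge $\X_\Z$ and the loss in~\eqref{eq:obj}, so it creates no objection. Thus a maximal packing $\X\supseteq\X_0$ is rejection-proof, and hence $c$-rejection-proof for every $c$. It covers at least as many elements as any packing of internal sets. By maximality, it also covers an element of every set in $\S$. Under either hypothesis, it therefore covers at least $k$ elements.
\end{proof}

\section{Omitted proofs from Section 3}

\begin{proof}[Proof of Lemma~\ref{lem:request}]
Put $b=\min\{dr,n\}$. Naor, Schulman, and Srinivasan~\cite{NSS} construct, in $2^{\Oh(b)}n^{\Oh(1)}$ time, a family of colorings $U\to[b]$ such that every set of at most $b$ elements is colored injectively by one of them. We process each coloring in turn and return the best result.

For each request $(A,P,\lambda)$ and each $\Gamma\subseteq[b]$ with $|\Gamma|\le d$, we determine whether some set satisfying the request is colored bijectively by $\Gamma$. If $\S$ is given explicitly, we scan it. In a graph, we use dynamic programming over the paths of $G[A]$ whose vertices have distinct colors. A state records the first and last vertex, the set of colors used, and the number of vertices from $P$. For each agent $i$, it also records the number of vertices from $V_i$, capped at $\lambda(i)$. These capped counts take $\prod_i(\lambda(i)+1)\le2^d$ values. A path yields a suitable cycle if it uses the colors $\Gamma$, contains $|P|$ vertices of $P$, reaches all caps, and can be closed by an edge.

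A second dynamic program, over the requests and the subsets of $[b]$, selects pairwise disjoint feasible color sets $\Gamma_1,\dots,\Gamma_r$ of maximum total size. Sets with disjoint colors are disjoint, and some coloring is injective on the union of an optimal answer. So the result is optimal, and the total time is $2^{\Oh(dr)}(n+m)^{\Oh(1)}$.
\end{proof}

\section{Omitted proofs from Section 4}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Identify each input class with the integers modulo $s$. For each $\ell\in\{0,\dots,g\}$ and $\alpha\in[q_\ell]$, class $\ell$ of the output gets a \emph{block} $(\ell,\alpha)$ of $s$ elements. We copy the input with index $\beta$ onto the blocks $(0,\beta_0),\dots,(g,\beta_g)$.

For each $\ell$ we add a selector. Write $b_{\alpha,v}$ for element $v$ of block $(\ell,\alpha)$. For all $\alpha\in[q_\ell]$ and all $v$, the selector has an element $o_v$ in class $\ell$, an element $f_{\alpha,v}$ in class $\ell+1$ (modulo $g+1$), and a bundle $e_{\alpha,v}$ with one element in each of the other $g-1\ge1$ classes. Its tuples are
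\[
\mathrm{on}(\alpha,v)=\{b_{\alpha,v},f_{\alpha,v}\}\cup e_{\alpha,v}
\qquad\text{and}\qquad
\mathrm{off}(\alpha,v)=\{o_v,f_{\alpha,v}\}\cup e_{\alpha,v+1}.
\]
Every class now has $(1+\sum_\ell q_\ell)s$ elements.

A perfect matching covers $f_{\alpha,v}$ by exactly one of these two tuples. If it uses $\mathrm{off}(\alpha,v)$, it cannot use $\mathrm{on}(\alpha,v+1)$, so it uses $\mathrm{off}(\alpha,v+1)$. Hence each block is entirely on or entirely off. As $o_0$ is covered exactly once, exactly one block $(\ell,\beta_\ell)$ is off. The selectors thus cover everything except the blocks $(\ell,\beta_\ell)$, and the rest of the matching is a perfect matching of input $\beta$.

Conversely, a perfect matching of input $\beta$ extends to the output by switching the blocks $(\ell,\beta_\ell)$ off and all other blocks on.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
We first turn a single instance $\E\subseteq[s]^3$ into a tripartite graph. We use the gadget of Garey and Johnson~\cite{GJ} for partitioning into triangles, but we install it for every possible triple.

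For $i\in\{0,1,2\}$, class $i$ contains the \emph{element vertices} $(i,v)$ with $v\in[s]$. For every $\theta=(\theta_0,\theta_1,\theta_2)\in[s]^3$ and all $i,j\in\{0,1,2\}$, class $j$ contains a vertex $y_{\theta,i,j}$. For each $\theta$ and $i$, the three vertices $y_{\theta,i,j}$ form a triangle, and the two with $j\ne i$ are also adjacent to $(i,\theta_i)$. The vertex $y_{\theta,0,0}$ is adjacent to $y_{\theta,1,1}$ and $y_{\theta,2,2}$. Finally, $y_{\theta,1,1}$ and $y_{\theta,2,2}$ are adjacent if and only if $\theta\in\E$. Only these last edges depend on $\E$, and they avoid class 0. Each class has $s+3s^3$ vertices.

A triangle containing a vertex $y_{\theta,i,j}$ with $j\ne i$ consists of both such vertices for this $\theta$ and $i$, together with either $y_{\theta,i,i}$ or $(i,\theta_i)$. The only other triangles are the diagonals $\{y_{\theta,0,0},y_{\theta,1,1},y_{\theta,2,2}\}$ with $\theta\in\E$. So in a partition into triangles, the gadget of $\theta$ covers all three vertices $(i,\theta_i)$ if its diagonal is used, and none of them otherwise. Such partitions therefore correspond to the perfect matchings of $\E$.

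Now apply the construction of Lemma~\ref{lem:select}, with $g=2$ and $(q_0,q_1,q_2)=(1,q,q)$, to the systems of triangles of the $q^2$ graphs. Let $F$ be the union of the copies of these graphs on their blocks and of a triangle on each selector tuple. Its classes have size $\Oh(qs^3)$, and its edges at class 0 do not depend on the inputs. It remains to check that the triangles of $F$ are exactly the tuples of the composed system. Each tuple is clearly a triangle.

A triangle on block vertices lies in blocks $(0,1)$, $(1,\beta_1)$, and $(2,\beta_2)$. All input graphs agree on the edges at class 0, so it is a triangle of the input with index $(1,\beta_1,\beta_2)$.

Any other triangle contains a vertex $o_v$, $e_{\alpha,v}$, or $f_{\alpha,v}$ of the selector for some class $\ell$. The neighbors of the first two kinds in class $\ell+1$ are all $f$-vertices of this selector, so the triangle contains some $f_{\alpha,v}$. The neighbors of that vertex are $b_{\alpha,v}$ and $o_v$ in one class, and $e_{\alpha,v}$ and $e_{\alpha,v+1}$ in the other. Since the blocks have at least two elements, neither $b_{\alpha,v}e_{\alpha,v+1}$ nor $o_ve_{\alpha,v}$ is an edge. So the triangle is $\mathrm{on}(\alpha,v)$ or $\mathrm{off}(\alpha,v)$.
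\end{proof}

\end{document}
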